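# Crystal order of doped polar Fermi molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multi-band Fermi–Hubbard model of polar molecules in a square optical lattice, with the untruncated $1/r^3$ repulsion. At strong coupling, and in an explicit window of on-site energies, we prove that the $s$-orbital checkerboard keeps long-range order over an interval of fillings above $1/2$, while the added fermions occupy the $p_z$ orbital. The result holds in every ground state and at low temperature. The ordered state does not phase separate, and its charge gap vanishes at all but countably many fillings.

## I. Introduction

Ultracold polar molecules [1] provide lattice gases whose repulsion extends over many sites. In a single band this repulsion produces crystals at rational fillings [2,3]. Dutta, Sowiński and Lewenstein [4] observed that one band is not enough for fermionic molecules. The on-site attraction between the $s$ and $p_z$ orbitals can almost cancel the trap quantum, so that double occupation becomes cheap. They predicted that fermions added to the half-filled checkerboard enter the $p_z$ orbitals of occupied sites, move through the crystal, and may pair into a supersolid.

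This prediction requires the crystal to survive a finite density of mobile fermions. Ref. [4] supports that by comparing a few configurations, by the energy of one added particle, and by mean-field theory at $n=1/2$. These arguments leave out domain walls, vacancies bound to dopants, and phase separation. Later searches over unit cells [5] and cluster calculations for related Hubbard models [6] are numerical.

The available rigorous results do not settle the question. Reflection positivity treats classical long-range lattice gases at half filling [7]. Quantum Pirogov–Sinai theory describes insulators [8]. Its extensions to degenerate checkerboards hold without tunneling [9], or at temperatures much larger than the tunneling [10], where the carriers are not quantum degenerate. The closest result at low energy is that of Yin and Lucas [11]. They prove symmetry breaking in gapless magnets that are weak quantum perturbations of classical models with a Peierls condition. Here that condition must itself be proved, for an interaction of infinite range and at the threshold of doping.

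In this paper we prove the existence of the doped multi-orbital crystal, down to zero temperature. Let $V$ be the nearest-neighbor dipolar energy, $\Delta$ the cost of double occupation, and $t$ the effective $p_z$ tunneling. The crystal exists over an interval of fillings above $1/2$ whenever

$$\tfrac53V<\Delta-4|t|<2.48\,V$$

and the remaining couplings are weak. The tunneling $t$ need not be small compared with $V$, and we assume nothing about the state of the dopants. If the nearest-neighbor repulsion dominates the tail and the tunneling, the interval extends arbitrarily close to $n=1$.

Section II defines the model. Section III compares the checkerboard with every other configuration. Section IV states the theorem and proves long-range order, and Section V determines the filling and the orbital occupations. Section VI gives our conclusions. Three appendices contain the longer estimates.

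## II. Model

Let $\Lambda$ be the $L\times L$ torus, with $L$ even and unit lattice constant. Its even and odd sublattices are $A$ and $B$. We extend functions on $\Lambda$ periodically and write

$$(f,Wg)=\sum_{i\in\Lambda}\sum_{j\in\mathbb Z^2}f_iW(i-j)g_j,\qquad W(r)=\frac{V}{|r|^3}+V_1\delta_{|r|,1},$$

with $W(0)=0$ and $V,V_1\ge0$. Pure dipoles have $V_1=0$.

As in Ref. [4], each site carries the orbitals $s,p_z,p_{xz},p_{yz}$. Three of its 16 occupation states are *low*: the empty state, $s$, and $sp_z$. Their on-site energies are $e=0,0,\Delta$, where $\Delta=\hbar\Omega+U_{s,p_z}$ is tuned by the trap frequency $\Omega$. The other states are *high*.

Let $m_i$ be the number of fermions at $i$, and let $N=\sum_im_i$. Let $o_i$ project on the two states $s$ and $sp_z$. The dopant operators are $c_i=o_ia_{i,p_z}$ and $p_i=c_i^\dagger c_i$. The Hamiltonian is

$$H=\sum_ie_i+\tfrac12(m,Wm)+t\sum_i\sum_{r=\pm2\hat x,\pm2\hat y}c_i^\dagger c_{i+r}+H'-\mu N, \tag{1}$$

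$$H'=\sum_ih_i+\tfrac12\sum_{\sigma\sigma'}(n_\sigma,\delta V_{\sigma\sigma'}n_{\sigma'}).$$

The $h_i$ are translates of any Hermitian, number-conserving operator on a $5\times5$ square. We assume $\|h_i\|\le\lambda$ and $|\delta V_{\sigma\sigma'}(r)|\le\lambda|r|^{-4}$, with $\delta V_{\sigma\sigma'}(0)=0$.

The four-orbital Hamiltonian of Ref. [4] is the case $V_1=t=0$. Its ordinary and interaction-induced tunnelings, including those between bands, belong to $h_i$. The corrections due to the widths of the orbitals belong to $\delta V$. The term $t$ has the form of the second-order tunneling $T^\parallel_{\rm eff}$ of Ref. [4]. We allow it separately so that it need not be small.

Define

$$\tilde\Delta=\Delta-4|t|,\qquad \mu_0=\tilde\Delta+\sum_{r\in A}W(r),\qquad \nu=\mu-\mu_0,$$

where the sum runs over the infinite even sublattice. At $\mu=\mu_0$ the first dopant enters the bottom of the $p_z$ band. Then

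$$H=E+K+H'-\nu N. \tag{2}$$

Here $E=\sum_i(e_i-4|t|p_i-\mu_0m_i)+\frac12(m,Wm)$ is diagonal in the occupation basis. The kinetic term is $K=\sum_{ij}k_{ij}c_i^\dagger c_j$, with $k_{ii}=4|t|$ and off-diagonal entries as in (1). The matrix $k$ is positive semidefinite, so $K\ge0$.

We choose the energy unit so that $V,V_1,|t|\le1$. For some $0<\kappa\le1$ we assume

$$\tfrac53V+\kappa\le\tilde\Delta\le2.48V+4V_1-\kappa, \tag{3}$$

$$e\ge\mu_0m+\kappa\quad\text{for every high state with } m \text{ fermions}. \tag{4}$$

Condition (4) holds when the other orbital excitations and triple occupations cost much more than $V$, $V_1$ and $|t|$.

Below, $C$ and $c$ are positive absolute constants, and $C_\kappa$ depends only on $\kappa$. Their values may change from line to line.

## III. Comparison of energies between the checkerboard and all other configurations

Call a nearest-neighbor bond *defective* if $o_i=o_j$. Let $N_+$ count the bonds with $o_i=o_j=1$, and $N_-$ those with $o_i=o_j=0$. Let $E_{\rm cb}$ be the value of $E$ on the undoped checkerboard.

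**Proposition.** Under (3) and (4), every configuration satisfies

$$E-E_{\rm cb}\ge\frac\kappa4\,(N_++N_-). \tag{5}$$

An isolated dopant costs no energy in $E$, and it is attracted to vacancies at all distances. The proof must therefore be exact for one dopant on every length scale.

*Proof.* Emptying a high site lowers $E$, by (4), and leaves $o$ unchanged. We may thus assume $m=o+p$.

**A sum of squares.** Set $U=-\hat W(\pi,\pi)$ and $G(k)=\hat W(k)+U$. We regard $G$ as a function of $\xi_x=2+2\cos k_x$ and $\xi_y=2+2\cos k_y$. As is usual for lattice sums [12], write $|r|^{-3}=\frac2{\sqrt\pi}\int_0^\infty s^{1/2}e^{-s|r|^2}ds$. The dipolar part of $G$ becomes

$$\frac{2V}{\sqrt\pi}\int_0^\infty s^{1/2}\left[\theta_s(k_x)\theta_s(k_y)-\theta_s(\pi)^2\right]ds,\qquad \theta_s(k)=\sum_{x\in\mathbb Z}e^{-sx^2+ikx}.$$

With $q=e^{-s}$, Jacobi's triple product reads

$$\theta_s(k_x)=\prod_{j\ge1}(1-q^{2j})\left[(1-q^{2j-1})^2+q^{2j-1}\xi_x\right].$$

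This is a power series in $\xi_x$ with positive coefficients. The $V_1$ term adds $V_1(\xi_x+\xi_y)$ to $G$. By monotone convergence,

$$G(\xi_x,\xi_y)=\sum_{a+b\ge1}c_{ab}\,\xi_x^a\xi_y^b,\qquad c_{ab}=c_{ba}\ge0, \tag{6}$$

for $0\le\xi_x,\xi_y\le4$.

Each monomial equals $|\hat f|^2$ for the integer window $f(x,y)=\binom ax\binom by$. We have

$$\sum f=2^{a+b},\qquad \sum f^2=s_{ab}:=\binom{2a}a\binom{2b}b,$$

and we put $F_{ab}=\max f$. Averaging (6) over the Brillouin zone gives $\sum c_{ab}s_{ab}=U$.

Let $z=o-\frac12$ and $Z=\sum_iz_i=(N_+-N_-)/4$. For each window define

$$\zeta_j=\sum_rf(r)z_{j+r},\qquad P_j=\sum_rf(r)p_{j+r},\qquad P_j'=\sum_rf(r)^2p_{j+r}.$$

Insert $m=\frac12+z+p$ into $E$. Using $(z_i+p_i)^2=\frac14+2p_i$ and $\sum_{r\in A}W(r)=\frac12[\hat W(0)-U]$, we obtain the identity

$$E-E_{\rm cb}=\frac12\sum_{a,b}c_{ab}\sum_j\left[(\zeta_j+P_j)^2-P'_j\right]+\Big(\frac U2-\tilde\Delta\Big)Z. \tag{7}$$

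**Integrality.** For $a\ge1$, Pascal's rule expresses $\zeta_j$ as a sum of the bond variables $o_i+o_{i+\hat x}-1\in\{0,\pm1\}$. The weights are nonnegative integers with total $2^{a+b-1}$. For $b\ge1$ the same holds with vertical bonds. Hence $\zeta_j$ is an integer.

Write $\zeta^-=\max(-\zeta,0)$ and $F=F_{ab}$. We claim that

$$(\zeta+P)^2-P'\ge\zeta-2(F-1)\zeta^-. \tag{8}$$

Note that $P'\le P^2$ and $P'\le FP$. If $\zeta\ge0$, the left side is at least $\zeta^2\ge\zeta$. If $\zeta=-v\le-1$, we need the lower bound $-(2F-1)v$. There are two cases.

- For $P\le F$, the left side is at least $v^2-2Pv\ge v-2Fv$.
- For $P>F$, put $y=P-v$. The left side is at least $-y(F-y)-Fv$. The product $y(F-y)$ is positive only for $1\le y\le F-1$. It is then at most $(F-1)v$, because $F-y<v$.

This proves (8). For the two windows with $a+b=1$, the value $\zeta=-1$ means that both sites are empty, so $P=0$. For these windows the right side of (8) improves to $\zeta+2\zeta^-$.

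**Summation.** We have $\sum_j\zeta_j=2^{a+b}Z$. The bond representation gives $\sum_j\zeta_j^-\le2^{a+b-2}N_-$ after averaging over $(a,b)$ and $(b,a)$, with equality when $a+b=1$. Equation (7) now yields

$$E-E_{\rm cb}\ge\tfrac14(\Delta_+-\tilde\Delta)N_++\tfrac14(\tilde\Delta-\Delta_-)N_-,$$

where

$$\Delta_+=\tfrac12\left[U+G(2,2)\right],\qquad \Delta_-=\Delta_+-4c_{10}+\sum_{a,b}c_{ab}(F_{ab}-1)2^{a+b}. \tag{9}$$

Appendix A shows that $\Delta_+\ge2.48V+4V_1$ and $\Delta_-\le\frac53V$. ∎

Both an upper and a lower limit on $\Delta$ are needed. Take $V_1=t=0$, so that $U=uV$ with $u=2.6459\ldots$. For $\Delta>uV$ an added fermion prefers an empty site, which is the one-particle criterion of Ref. [4]. Our threshold $\Delta_+=\frac{15}{16}uV$ is within $1/16$ of this necessary condition. For $\Delta<2^{-3/2}uV\approx0.94V$, pairs on $2\mathbb Z^2$ have lower energy than the checkerboard at $n=1/2$.

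## IV. Crystal order near $n\gtrsim1/2$

For $T>0$, let $\langle\cdot\rangle$ be the Gibbs state of $H$. For $T=0$, let it be any ground state. Define the filling $n=\langle N\rangle/L^2$ and the staggered occupation

$$\tau_i=(-1)^{i_x+i_y}(2o_i-1).$$

**Theorem.** Assume (3) and (4). There are $\nu_0,\delta_0>0$, depending only on $\kappa$, with the following property. For every $\eta>0$ there is $\epsilon=\epsilon(\kappa,\eta)>0$ such that, for $\lambda,T\le\epsilon$, $|\nu|\le\nu_0$ and all large even $L$:

**(a) Long-range order.** $\langle\tau_i\tau_j\rangle\ge1-\eta$ for all $i,j$.

**(b) Orbital doping.** The density of high sites is at most $\eta$, and the density of $p_z$ dopants differs from $n-\frac12$ by at most $\eta$. Moreover, $\langle K\rangle/L^2\le\nu(n-\frac12)+\eta$.

**(c) Range of fillings.** $n(-\nu_0)\le\frac12+\eta$ and $n(\nu_0)\ge\frac12+\delta_0$. If also $V,|t|\le\epsilon$, then $n(\nu_0)\ge1-\eta$.

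**(d) No phase separation.** If $V>0$, the variance of $N/L^2$ tends to zero as $L\to\infty$, and every limit of the nondecreasing function $n(\nu)$ is continuous.

By (c) and (d), the ordered state occurs at every filling in $[\frac12+\eta,\frac12+\delta_0]$, including irrational ones. The charge gap at filling $n$ is the length of the interval of $\nu$ on which that filling occurs at $T=0$. These intervals are disjoint, so the gap vanishes at all but countably many fillings.

We prove (a) here, and the other parts in Section V.

### Removing a domain wall

Let $S\subset\Lambda$ have a boundary $\partial S$ of $\ell\ge1$ bonds. Let $o^S$ equal $1_B$ on $S$ and $1_A$ outside $S$. Its defective bonds are exactly $\partial S$.

Let $d(i)$ be the distance, in the maximum norm, from $i$ to the nearest endpoint of these bonds. For a large integer $R$, define

$$X=\{i:d(i)\le R^5\},\qquad M=\#\{i\in X:o_i\ne o_i^S\}.$$

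Then $|X|\le CR^{10}\ell$. The operator $M$ does not detect the positions of the dopants. It commutes with every term of $H$ except the $h_i$.

**Lemma.** There are $R$ and $\rho,\nu_0>0$, depending only on $\kappa$, such that the following holds for $\lambda,|\nu|\le\nu_0$. For each $S$ there are at most $J=512^{|X|}$ operators $Q_\alpha$, with $\sum_\alpha Q_\alpha^\dagger Q_\alpha=1$, such that

$$\Pi\Big(\sum_\alpha Q_\alpha^\dagger HQ_\alpha-H\Big)\Pi\le-\frac\kappa8\,\ell\,\Pi \tag{10}$$

for each projector $\Pi=1[M\le M_0]$ with $M_0\le\rho\ell$.

The proof is in Appendix B. The operation removes the dopants near the wall, with a slowly varying probability, and then translates the contents of $S$ by one site. The translation is Dobrushin's device for classical lattice gases [13]. The gradual removal is what permits a tunneling $t$ that is not small.

### Probability of a wall

We use the energy–entropy balance inequality [14]. For operators $O_\alpha$, put $q=\sum\langle O_\alpha^\dagger O_\alpha\rangle$ and $q'=\sum\langle O_\alpha O_\alpha^\dagger\rangle$. Then

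$$\sum_\alpha\langle O_\alpha^\dagger[H,O_\alpha]\rangle\ge Tq\ln(q/q'). \tag{11}$$

Indeed, in an eigenbasis with Gibbs weights $w_a$, the left side is $T\sum_{\alpha,a,b}w_a|(O_\alpha)_{ba}|^2\ln(w_a/w_b)$, and (11) is the log-sum inequality. In a ground state, (11) holds with right side zero.

Let $\Pi_l=1[M\le25l]$ and $q_l=\langle\Pi_l\rangle$. For $25l\le\rho\ell$, take $O_\alpha=Q_\alpha\Pi_l$. Then $q=q_l$, $q'\le J$, and

$$\sum_\alpha O_\alpha^\dagger[H,O_\alpha]=\Pi_l\Big(\sum_\alpha Q_\alpha^\dagger HQ_\alpha-H\Big)\Pi_l-\Pi_lH(1-\Pi_l).$$

At most $25|X|$ terms $h_i$ contribute to the last operator, and each changes $M$ by at most 25. By (10), (11) and the Cauchy–Schwarz inequality,

$$Tq_l\ln(q_l/J)\le-\frac\kappa8\ell q_l+25\lambda|X|\sqrt{q_lq_{l+1}}. \tag{12}$$

Suppose that $q_0>Je^{-\kappa\ell/(16T)}$, where the exponential means zero at $T=0$. Since $q_l\ge q_0$, the left side of (12) is at least $-\kappa\ell q_l/16$. Hence

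$$q_l\le(C_\kappa\lambda)^2q_{l+1}.$$

Iterate this for $l=0,\dots,\lfloor\rho\ell/25\rfloor$ and bound the last probability by one. For $C_\kappa\lambda<1$ we obtain, in either case,

$$\Pr(o=o^S\text{ on }X)\le C_\kappa^\ell e^{-\kappa\ell/(16T)}+(C_\kappa\lambda)^{2\rho\ell/25}. \tag{13}$$

This iteration is related to the exponential localization of Fröhlich and Lieb [15] and to the bottleneck argument of Ref. [11]. It uses no spectral gap.

### Summation over walls

In a given configuration, link two defective bonds if they have endpoints within distance $R^5$. This divides the defective bonds into clusters. The neighborhood $X$ of a cluster is connected and contains no endpoint of any other defective bond. Each cluster is a union of closed dual loops, since every plaquette has an even number of defective bonds.

Call a cluster *small* if it fits in a square of side $L/2$, and *large* otherwise. A small cluster is the boundary of a set $I$ inside that square. Reversing $\tau$ on $I$ makes it constant on $X$. Thus $o=o^S$ on $X$, with $S=I$ or $S=\Lambda\setminus I$.

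If there are large clusters, reverse $\tau$ successively on the interiors of all small clusters. Let $S$ be the set on which the result is $-1$. Then $\partial S$ is the union of the large clusters. The neighborhood of a large cluster cannot meet a small interior: being connected, it would lie inside that interior, and the cluster would be small. So again $o=o^S$ on $X$.

If $\tau_i\ne\tau_j$, then either a large cluster exists, or one of $i,j$ lies in a small interior. We count the possibilities with $\ell$ bonds.

- At most $C_\kappa^\ell$ clusters contain a given bond.
- A small cluster surrounding $i$ has a bond within distance $C_\kappa\ell$ of $i$. There are therefore at most $C_\kappa^\ell$ such clusters.
- Each large cluster has at least $L/C_\kappa$ bonds, so the choice of its position costs only a factor exponential in its size. There are therefore at most $C_\kappa^\ell$ unions of large clusters.

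It follows from (13) that

$$\Pr(\tau_i\ne\tau_j)\le\sum_{\ell\ge1}C_\kappa^\ell\left[e^{-\kappa\ell/(16T)}+(C_\kappa\lambda)^{2\rho\ell/25}\right].$$

The right side tends to zero with $\lambda$ and $T$, uniformly in $i$, $j$, $L$ and $|\nu|\le\nu_0$. This proves (a).

## V. Filling and orbital structure of the ordered state

**Orbital occupations.** Apply (11) to the operator $O$ that takes a given high state at site $i$ to the empty state. It commutes with $K$, has a commutator of norm at most $C\lambda$ with $H'$, and lowers $E$ by at least $\kappa$. We may assume $\nu_0\le\kappa/8$. The probability $q$ of this high state then obeys

$$\frac\kappa2q\le C\lambda+Tq\ln(1/q)\le C(\lambda+T).$$

By (a) for neighboring sites, the mean of $o_i$ over the lattice tends to $\frac12$ as $\lambda,T\to0$. Since $m_i=o_i+p_i$ in the low states, the dopant density differs from $n-\frac12$ by a quantity that tends to zero.

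**Kinetic energy.** The entropy is at most $L^2\ln16$, so $\langle H\rangle$ exceeds the energy of any trial state by at most $CTL^2$. The undoped checkerboard gives

$$\langle H\rangle\le E_{\rm cb}-\tfrac12\nu L^2+C(\lambda+T)L^2. \tag{14}$$

The Proposition gives

$$\langle H\rangle\ge E_{\rm cb}+\langle K\rangle-\nu nL^2-C\lambda L^2. \tag{15}$$

Together they complete (b). They also give $n(-\nu_0)\le\frac12+C(\lambda+T)/\nu_0$.

For $t\neq0$, a dopant confined to one site has $K=4|t|$. The bound in (b) allows only about $\nu$ per dopant. For $0<\nu\ll|t|$ and small enough $\lambda$ and $T$, the dopants therefore lie near the bottom of their band.

**A finite interval of doping.** Place at least $L^2/(4b^2)$ disjoint squares of side $b$ on the checkerboard. In the central half of each square put one dopant on $2\mathbb Z^2$. Take its wave function to be a smooth envelope times $(-\operatorname{sgn}t)^{(i_x+i_y)/2}$, omitting the sign if $t=0$.

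Each dopant has kinetic energy at most $C/b^2$ and repulsion energy at most $C/b^3$. Choose $b$ so that their sum is at most $\nu_0/2$. At $\nu=\nu_0$ this trial state lowers the right side of (14) by $\nu_0L^2/(8b^2)$. By (15),

$$n(\nu_0)-\tfrac12\ge\frac1{8b^2}-\frac{C(\lambda+T)}{\nu_0}.$$

We can take $\delta_0=1/(16b^2)$.

**Dominant nearest-neighbor repulsion.** Suppose also that $V,|t|\le\epsilon$, and let $\nu=\nu_0$. Let $\Pi$ project on configurations in which site $i$ is in the state $s$ and its four neighbors are empty. The operator $O=c_i^\dagger\Pi$ changes $E-\nu_0N$ by at most $-\nu_0+CV$. Its commutator with $K+H'$ has norm at most $C\epsilon$. Thus (11) gives $\langle\Pi\rangle\le C\epsilon/\nu_0$.

By (a) and (b), a site with $o_i=1$ has four empty neighbors except with small probability. Hence $\langle o_i-p_i\rangle\to0$ and $n\to1$ as $\epsilon\to0$. This completes (c).

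**Continuity.** Part (d) follows from the argument of Spivak and Kivelson, made rigorous for classical spins by Biskup, Chayes and Kivelson [16]. Appendix C gives the version needed here. ∎

## VI. Conclusions

We have proved that the multi-band model of polar Fermi molecules has a phase with long-range checkerboard order, a finite $p_z$ population, and a continuously variable filling. The proof keeps the whole dipolar tail and all inter-band tunnelings. It replaces the one-particle stability criterion of Ref. [4] by an explicit condition that controls every configuration. Whatever state the dopants form in this regime coexists with the crystal, so a superfluid of dopants is necessarily a supersolid.

We have not proved that the dopants pair, and we have not treated the smectic state proposed near $n=1/4$. The constants $\delta_0$ and $\epsilon$ are small and have not been optimized. For pure dipoles the theorem therefore makes no claim at the doping $n-\frac12\approx0.22$ considered in Ref. [4]. With dominant nearest-neighbor repulsion it covers that doping and the Van Hove filling $n=3/4$, for any ratio $t/V$.

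## Appendix A: Evaluation of the thresholds $\Delta_\pm$

The term $V_1$ adds $4V_1$ to $U$ and to $G(2,2)$, and adds $V_1$ to $c_{10}$. It raises $\Delta_+$ by $4V_1$ and leaves $\Delta_-$ unchanged. We may therefore take $V_1=0$ and $V=1$.

The full lattice sum is $\Sigma=\sum_{r\ne0}|r|^{-3}=4\zeta(\frac32)\beta(\frac32)=9.03362\ldots$, in terms of the Riemann and Dirichlet functions. The even sublattice contributes $2^{-3/2}\Sigma$, and $2\mathbb Z^2$ contributes $\Sigma/8$. Hence

$$u=(1-2^{-1/2})\Sigma=2.64588\ldots,\qquad \hat W(0,\pi)=-2^{-3/2}u,\qquad \hat W(\tfrac\pi2,\tfrac\pi2)=-\frac u8.$$

It follows that $G(2,2)=\frac78u$ and $\Delta_+=\frac{15}{16}u=2.4805\ldots$.

To bound $c_{10}$, set $k_y=\pi$ in (6). Evaluating at $k_x=0$, and separately averaging over $k_x$, gives

$$\sum_ac_{a0}4^a=(1-2^{-3/2})u,\qquad \sum_ac_{a0}\binom{2a}a=u-\tfrac32\zeta(3).$$

Since $\binom{2a}a\le\frac38\,4^a$ for $a\ge2$,

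$$\tfrac12c_{10}\ge u-\tfrac32\zeta(3)-\tfrac38(1-2^{-3/2})u>0.2013. \tag{A1}$$

Next we show that

$$(F_{ab}-1)2^{a+b}\le\tfrac{12}5\left(s_{ab}-2^{a+b}\right). \tag{A2}$$

Put $\omega_a=2^a/\binom{2a}a$ and $\gamma_a=\omega_a\binom a{\lfloor a/2\rfloor}$. After division by $s_{ab}$, inequality (A2) becomes

$$\gamma_a\gamma_b-1\le\tfrac75(1-\omega_a\omega_b).$$

The sequence $\omega_a=1,1,\frac23,\frac25,\dots$ is nonincreasing. Also $\gamma_0=\gamma_1=1$ and $\gamma_2=\frac43$. With $r_k=4^{-k}\binom{2k}k$ we have $\gamma_a=r_{\lceil a/2\rceil}/r_a$. Since $r_k$ decreases and $\sqrt k\,r_k$ increases, $\gamma_a\le\sqrt2$.

By symmetry take $a\ge b$. The following cases are exhaustive.

| Indices | Left side at most | Right side at least |
|---|---|---|
| $a\le1$ | $0$ | $0$ |
| $a=2,\ b\le1$ | $1/3$ | $7/15$ |
| $a=b=2$ | $7/9$ | $7/9$ |
| $a\ge3,\ b\le1$ | $\sqrt2-1$ | $21/25$ |
| $a\ge3,\ b\ge2$ | $1$ | $77/75$ |

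This proves (A2). The last sum in (9) is therefore at most $\frac{12}5[u-G(2,2)]=\frac3{10}u$. With (A1),

$$\Delta_-\le\tfrac{15}{16}u-8(0.2013)+\tfrac3{10}u<1.665<\tfrac53.$$

## Appendix B: Energy gained by removing a wall

We prove the Lemma. We use repeatedly the bound

$$\#\{i\in\Lambda:\text{ exactly one of } i,\ i+r\text{ lies in }S\}\le(|r_x|+|r_y|)\,\ell. \tag{B1}$$

To see it, fix a lattice path from $0$ to $r$. For each of its steps, at most $\ell$ translates cross $\partial S$.

**The operation.** The $Q_\alpha$ are the Kraus operators of four successive quantum channels.

1. Empty every high site in $X$. At each site use the projector on the low states and the 13 operators $|\text{empty}\rangle\langle\text{high}|$.

2. Remove the dopant at $i\in X$ with probability $\cos^2\varphi_i$. Use the operators $1-(1-\sin\varphi_i)p_i$ and $\cos\varphi_i\,c_i$. Here $\varphi_i=0$ for $d(i)\le R$, $\varphi_i=\pi/2$ for $d(i)\ge R^2$, and in between
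$$\varphi_i=\frac\pi2\,\frac{\ln[d(i)/R]}{\ln R}.$$

3. Shift the contents of each maximal horizontal run of $S$ cyclically by $\hat x$. This permutation of fermion modes is unitary.

4. Reset each site with $d(i)=0$ to its state in the undoped checkerboard on $A$. Use the 16 operators $|\text{target}\rangle\langle\text{state}|$.

There are at most $(14\cdot2\cdot16)^{|X|}\le J$ products. Each single-site operator has definite fermion parity, so it commutes with even operators on other sites.

**Kinetic energy.** Step 1 leaves $K$ unchanged. Step 2 replaces $k_{ij}$ by $k_{ij}\sin\varphi_i\sin\varphi_j$. We have

$$k_{ij}(1-\sin\varphi_i\sin\varphi_j)=k_{ij}\cos\varphi_i\cos\varphi_j+k_{ij}[1-\cos(\varphi_i-\varphi_j)].$$

The first matrix on the right is positive semidefinite. At most $16d\ell$ sites have $d(i)=d\ge1$. As an operator, the increase of $K$ is therefore at most

$$\frac12\sum_{i\ne j}|k_{ij}|(\varphi_i-\varphi_j)^2\le C\ell\sum_{d=R-2}^{R^2+2}\frac{d}{(d\ln R)^2}\le\frac{C\ell}{\ln R}. \tag{B2}$$

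After step 2 there are no dopants with $d\le R$. Terms of $K$ involving these sites have zero expectation. Two sites with $d>R$ and mutual distance at most 3 lie on the same side of $\partial S$, and are translated together or not at all. Steps 3 and 4 thus preserve the expectation of $K$.

**Diagonal energy.** Each $Q_\alpha$ has at most one nonzero entry in every row and column of the occupation basis. Hence $\sum Q_\alpha^\dagger EQ_\alpha$ is diagonal. It suffices to bound the change of $E$ for each initial configuration and each outcome.

Step 1 does not increase $E$. After it, all sites of $X$ are low. Replace the $M$ mismatched sites by their undoped states in $o^S$, and make the corresponding replacements in the outcome. This changes the two energies by at most $CM$. We may now assume $o=o^S$ on $X$.

Write the occupation before step 2 as $m=o^S+\bar p+g$, where $\bar p$ describes the dopants that are removed. Then:

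- $\bar p$ is supported in $d\le R^2$;
- $g=0$ for $d\le R$;
- $g\ge0$ on $X$, and $|g|\le4$ everywhere.

The final occupation is $1_A+g'$, where $g'$ is obtained by translating the part of $g$ inside $S$ by $\hat x$. The on-site energies associated with $g$ and $g'$ agree. The energy gained is therefore

$$[E(o^S+\bar p)-E_{\rm cb}]+(\bar p,Wg)+[(o^S,Wg)-(1_A,Wg')]+\tfrac12[(g,Wg)-(g',Wg')]. \tag{B3}$$

The first term is at least $\kappa\ell/4$, by the Proposition.

In the second term, negative contributions come only from sites outside $X$. There are at most $CR^4\ell$ removed dopants, each at distance at least $R^5-R^2$ from those sites. This term is at least $-C\ell/R$.

In the fourth term, only pairs on opposite sides of $\partial S$ change their separation $r$. They have $|r|>R$, and their interaction changes by at most $C|r|^{-4}$. By (B1), the total is at most $C\ell\sum_{|r|>R}|r|^{-3}\le C\ell/R$ in absolute value.

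For the third term, let $S_j$ be the periodic extension of the side of $\partial S$ that does not contain $j$. Since $(W1_A)_{j+\hat x}=(W1_B)_j$, the absolute value of this term is at most

$$4\sum_{j\in\Lambda:\,d(j)>R}\ \Big|\sum_{i\in S_j}(-1)^{i_x+i_y}W(j-i)\Big|.$$

Tile the lattice periodically by horizontal dominoes. A domino contained in $S_j$ contributes at most $C|j-i|^{-4}$, and (B1) bounds the total by $C\ell/R$. At most $\ell$ dominoes per period are cut by $\partial S$. Each of them contributes at most $C\sum_{|r|>R}|r|^{-3}\le C/R$ after summation over $j$.

Altogether,

$$\sum_\alpha Q_\alpha^\dagger EQ_\alpha-E\le-\frac\kappa4\ell+\frac{C\ell}R+CM. \tag{B4}$$

**Remaining terms.** The particle number changes by at most $C|X|$. A term $h_i$ supported at distance greater than 2 from $X$ is unchanged outside $S$, and is translated by one site inside $S$. This matches all but $C|X|$ of the terms $h_i$ one to one. The unmatched terms contribute at most $C\lambda|X|$, since the adjoint of a channel does not increase operator norms.

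The terms $\delta V$ with a site in or next to $X$ contribute at most $C\lambda|X|$. The others change only for pairs on opposite sides of $\partial S$. By (B1) these contribute at most $C\lambda\ell$.

Combining these bounds with (B2) and (B4), the left side of (10) is at most

$$\left[-\frac\kappa4+\frac C{\ln R}+C\rho+CR^{10}(\lambda+|\nu|)\right]\ell\,\Pi.$$

Choose first $R$ large, and then $\rho$ and $\nu_0$ small. The bracket is then at most $-\kappa/8$. ∎

## Appendix C: Absence of phase separation

Take equilibrium states at the same temperature and at $\nu_1,\nu_2$, with fillings $n_1,n_2$. At $T=0$, average each over translations and fermion parity. This does not change the distribution of $N$.

For an integer $2\le w\le L/2$, let $Y$ consist of $\lfloor L/2w\rfloor$ vertical stripes of width $w$, separated by gaps of width at least $w$. Form one trial state as the product of state 1 on $Y$ and state 2 outside $Y$. Form a second with the roles exchanged. For even fermionic states these products exist, and entropy is subadditive [17]. The total entropy therefore does not decrease. By the variational principle, the total energy cannot decrease either.

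Terms supported on one side of $\partial Y$ cancel in the total energy change, up to $4L^2|\nu_1-\nu_2|$. The finite-range terms crossing $\partial Y$, the terms $\delta V$, and the dipolar pairs with $|r|>w$ contribute at most $CL^2/w$.

Each remaining dipolar pair across $\partial Y$ contributes $-V|r|^{-3}D(r)$, where

$$D(r)=\langle m_0m_r\rangle_1+\langle m_0m_r\rangle_2-2n_1n_2.$$

For $|r|\le w$ there are $\lfloor L/2w\rfloor L|r_x|$ sites $i\in Y$ with $i+r\notin Y$. Hence

$$V\sum_r\Gamma(r)D(r)\le C(1+w|\nu_1-\nu_2|),\qquad \Gamma(r)=\frac{|r_x|}{|r|^3}\,1[0<|r|\le w]. \tag{C1}$$

The function $D$ is the sum of two covariance functions and the constant $(n_1-n_2)^2$. Thus $D(r)=\sum_kD_ke^{ik\cdot r}$, with $D_k\ge0$, $\sum_kD_k\le32$, and

$$D_{k=0}=(n_1-n_2)^2+\operatorname{Var}_1(N/L^2)+\operatorname{Var}_2(N/L^2).$$

We have $\hat\Gamma(0)\ge c\ln w$. For $k\ne0$ in $[-\pi,\pi]^2$ we have $\hat\Gamma(k)\ge-C$. Indeed, the terms with $|r|\le1/|k|$ are nonnegative. The remaining part of $\Gamma$ has total variation at most $C|k|$, so summation by parts along the larger component of $k$ bounds its transform by $C$.

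Inserting these bounds in (C1) gives

$$(n_1-n_2)^2+\operatorname{Var}_1(N/L^2)+\operatorname{Var}_2(N/L^2)\le\frac{C(1+w|\nu_1-\nu_2|)}{V\ln w}.$$

For $\nu_1=\nu_2$, take $w=L/2$: the variance tends to zero. For $\nu_1\ne\nu_2$, let $L\to\infty$ and take $w$ of order $1/|\nu_1-\nu_2|$: the limiting filling is continuous. Monotonicity follows from concavity of the free energy in $\nu$. This proves (d). ∎
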